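\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\PA{{\widehat A}}
\def\PK{{\widehat K}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Effective generation in Albanese fiber dimension one]{Effective generation of the Picard variety in Albanese fiber dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $n$-dimensional variety $X$ of general type whose general Albanese fibers are curves, we prove that $\Pic^0(X)$ is generated by the translates through $0$ of at most $\min\{n-1,\lfloor\log_2(n+5)\rfloor\}$ components of $V^0(\omega_X)$. This number is optimal for every $n\geq2$. We also show that two suitable components already generate a subtorus of codimension at most $(n-1)/3$.
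\end{abstract}

\maketitle

\section{Introduction}
Chen and Hacon \cite[Theorem 1]{CH} showed that, for a variety $X$ of general type with generically finite Albanese map, the abelian subvarieties parallel to the components of
$$V^0(\omega_X)=\{P\in\Pic^0(X)\mid H^0(X,\omega_X\otimes P)\neq0\}$$
generate $\Pic^0(X)$. Jiang and Sun \cite[Theorem 1.1]{JS} reached the same conclusion when the general Albanese fibers are curves, and their theorem underlies the study of the pluricanonical maps of such varieties in \cite{JS,C}. It does not say how many components are needed, beyond the obvious bound $q(X)$. We determine this number. For $n\geq2$, put
$$\nu(n)=\min\{\,n-1,\ \lfloor\log_2(n+5)\rfloor\,\}.$$

\begin{theo}\label{main}
Suppose that the smooth complex projective variety $X$ is of general type, has dimension $n\geq2$, and has Albanese fiber dimension one. Then there are at most $\nu(n)$ irreducible components of $V^0(\omega_X)$ whose translates through $0$ generate $\Pic^0(X)$. For every $n\geq2$, there is such a variety for which $\nu(n)$ components are needed.
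\end{theo}

Thus three components suffice up to dimension $10$, four up to dimension $26$, and five up to dimension $58$, whatever the irregularity and the genus of the fibers. The constant $5$ comes from the five bielliptic involutions of a Humbert curve.

When the fibers have dimension at least two, $V^0(\omega_X)$ can be empty \cite{JS}. In that range Jiang \cite{J} proved generation, again without a bound, when the fibers satisfy an infinitesimal Torelli condition and their birational automorphisms act faithfully on canonical forms.

On the way to Theorem \ref{main}, we estimate how much of $\Pic^0(X)$ a given number of components can generate.

\begin{theo}\label{second}
Let $X$ be as in Theorem \ref{main}. For every $k\geq1$, there are at most $k$ components of $V^0(\omega_X)$ whose translates through $0$ generate a subtorus of codimension at most
$$\frac43\cdot\frac{n-1}{2^k}.$$
For $k=1$ and $k=2$, the integer part of this bound is optimal for every $n$.
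\end{theo}

In particular $\dim V^0(\omega_X)\geq q(X)/3$, whereas \cite[Proposition 3.2]{JS} gives $\dim V^0(\omega_X)\geq1$. For restrictions on the components in maximal Albanese dimension, see \cite{CDJ}.

Our main tool is the decomposition theorem of Chen--Jiang and Pareschi--Popa--Schnell. We do not use the theorem of Jiang and Sun, but we take two ideas from its proof. One is to restrict to the fibers over a quotient of the Albanese variety. The other is that a flat summand of the direct image of $\omega_X$ yields an \'etale cover of maximal Albanese dimension. We then average over the irreducible constituents of a monodromy representation, in the manner of Plotkin's bound for codes. This proves Theorem \ref{second}, and gives Theorem \ref{main} up to an error of one. To remove the error, we show that a minimal counterexample has a large elementary abelian $2$-group of automorphisms, and we bound the order of that group by $n+5$. The combinatorial model is the theorem of Bose and Burton on blocking sets \cite{BB}.

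Section 2 collects preliminaries, and Section 3 deals with covers of abelian varieties. The upper bounds in Theorems \ref{second} and \ref{main} are proved in Sections 4 and 5, and the examples showing their optimality close Section 5. In Section 6 we treat varieties which are not of general type.

\section{Notations and Preliminaries}
We work over $\C$. In this section, $a:X\to A$ is a morphism from a smooth projective variety to an abelian variety, $\PA=\Pic^0(A)$, and
$$V^0(\omega_X,a)=\{P\in\PA\mid H^0(X,\omega_X\otimes a^*P)\neq0\}.$$
The sheaf $a_*\omega_X$ is a birational invariant, so we change smooth models without comment. A morphism to a translate of an abelian subvariety $K$ is regarded as a morphism to $K$.

For abelian subvarieties $K,L\subset A$, we write $K^\perp=\widehat{A/K}\subset\PA$, and we denote the neutral component of $K\cap L$ by $K\wedge L$. Thus $K^\perp$ has codimension $\dim K$, and $(K\wedge L)^\perp=K^\perp+L^\perp$.

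A coherent sheaf $\cF$ on an abelian variety is \emph{M-regular} if, for each $i>0$, the set of $P$ with $H^i(\cF\otimes P)\neq0$ has codimension $>i$. A non-zero M-regular sheaf satisfies $H^0(\cF\otimes P)\neq0$ for all $P$ (see \cite[Proposition 2.13]{PP}). The next theorem was proved by Chen and Jiang \cite{CJ} for generically finite morphisms, and by Pareschi, Popa and Schnell \cite[Theorem A]{PPS} in general.

\begin{theo}\label{decomposition}
There is a finite decomposition
$$a_*\omega_X\simeq\bigoplus_j\alpha_j\otimes p_j^*\cF_j,$$
where $\alpha_j\in\PA$ is a torsion point, $p_j:A\to A/K_j$ is the quotient by an abelian subvariety, and $\cF_j$ is a non-zero M-regular sheaf on $A/K_j$.
\end{theo}

It follows that $V^0(\omega_X,a)=\bigcup_j(\alpha_j^{-1}+K_j^\perp)$.

\begin{defi}
We call the $K_j$ the \emph{kernels} of $(X,a)$. An abelian subvariety $K\subset A$ is \emph{admissible} if it contains a kernel or, equivalently, if $V^0(\omega_X,a)$ contains a translate of $K^\perp$.
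\end{defi}

Our task is therefore to find a few kernels with small intersection.

\begin{lemm}\label{basic}
\begin{enumerate}
\item The image $a(X)$ is stable under translation by every kernel.
\item Every direct summand of $a_*\omega_X$ is isomorphic to $\bigoplus_j\alpha_j\otimes p_j^*\cG_j$, where $\cG_j$ is a direct summand, possibly zero, of $\cF_j$.
\item Let $\mu:A'\to A$ be an isogeny, and let $a':X'\to A'$ be a connected component of the base change of $a$. Then $K'\subset A'$ is admissible if and only if $\mu(K')$ is admissible. For a suitable $\mu$, all the torsion points in the decomposition of $a'_*\omega_{X'}$ are trivial.
\end{enumerate}
\end{lemm}
\begin{proof}
The sheaf $a_*\omega_X$ is torsion-free on $a(X)$, so each $p_j^*\cF_j$ has support $a(X)$. This gives (1). Item (2) follows from the Krull--Schmidt theorem \cite{At}, since $p_j^*$ is fully faithful. The first assertion of (3) follows from the equality $V^0(\omega_{X'},a')=\widehat\mu(V^0(\omega_X,a))$. For the second, choose $\mu$ with all $\mu^*\alpha_j$ trivial, and argue as in (2) with the direct summand $a'_*\omega_{X'}$ of $\mu^*a_*\omega_X$.
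\end{proof}

The argument for the next lemma comes from the proof of \cite[Theorem 3.3]{JS}.

\begin{lemm}\label{restriction}
Let $K\subset A$ be an abelian subvariety, let $Z$ be a component of a general fiber of $f:X\to A/K$ over $f(X)$, and let $h:Z\to K$ be the induced morphism. If $L\subset K$ is admissible for $(Z,h)$, then $(X,a)$ has a kernel $K'$ with $K\wedge K'\subset L$.
\end{lemm}
\begin{proof}
Let $Q\in V^0(\omega_Z,h)$ be a torsion point, and lift it to a torsion point $P\in\PA$. By Hodge theory on the \'etale cover defined by $P$, the number $h^0(\omega\otimes a^*P)$ is the same for all fibers over the smooth locus of $f$. Hence $f_*(\omega_X\otimes a^*P)\neq0$. This sheaf is a direct summand of the direct image of the canonical bundle of that cover. By Lemma \ref{basic}(2), it has a non-zero section after twisting by some point of $K^\perp$. So $Q$ lies in the image of $V^0(\omega_X,a)$ under $\PA\to\PK$.

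Torsion points are dense in $V^0(\omega_Z,h)$, so this image contains a translate of $L^\perp\subset\PK$. The translate lies in the image of a single $\alpha_j^{-1}+K_j^\perp$, and then $K\wedge K_j\subset L$.
\end{proof}

We also need a standard description of the Iitaka fibration.

\begin{lemm}\label{iitaka}
Assume that the components of the general fiber of $a$ are curves of genus $\geq2$. Then $\kappa(X)\geq1$, and the very general fibers of the Iitaka fibration map generically finitely onto translates of an abelian subvariety $K=K(X)$ of $A$. After base change by an isogeny $K\times A''\to A$, each component of $X$ becomes birational over $K\times A''$ to a product $K\times T$, where $T$ maps to $A''$ and is of general type.
\end{lemm}
\begin{proof}
The inequality $\kappa(X)\geq1$ follows from the subadditivity of the Kodaira dimension for fibrations in curves \cite{V}. Let $I$ be a very general Iitaka fiber. If $a|_I$ were not generically finite, the same theorem would give $\kappa(I)\geq1$. Hence, by Kawamata's theorem \cite[Theorem 1]{Ka}, $I$ is birational to an \'etale cover, of degree $m$ say, of a translate of an abelian subvariety $K$. By rigidity, $K$ does not depend on $I$.

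Let $A''\subset A$ be complementary to $K$, and use the isogeny $(x,y)\mapsto mx+y$. In a component $X'$ of the base change, each component of the preimage of $I$ maps birationally onto some $K\times\{y\}$. So $X'$ is birational to $K\times T$, where $T$ is the base of its Iitaka fibration. Finally, $\kappa(T)=\kappa(X')=\dim T$.
\end{proof}

In particular, $K(X)$ stabilizes $a(X)$ and lies in every admissible subvariety. It is zero exactly when $X$ is of general type.

\section{Covers of abelian varieties}\label{covers}
In this section, $u:U\to N$ is a generically finite surjective morphism from a smooth projective variety of general type to a non-zero abelian variety. Let $\Omega$ be a general fiber of $u$, and let $H$ be the monodromy group, which acts transitively on $\Omega$. The orbits of a normal subgroup $M\subset H$ all have the same size, denoted by $d_M$.

A \emph{branch divisor} is an irreducible component $D$ of the branch locus of the normalization of $N$ in $\C(U)$. Let $H_D\subset H$ be the normal subgroup generated by the local monodromies around $D$, and put $d_D=d_{H_D}\geq2$. Let $N_D$ be the neutral component of the stabilizer of $D$ in $N$.

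A \emph{constituent} is an irreducible $H$-submodule $\sigma$ of $\C[\Omega]$. It is \emph{ramified along $D$} if $H_D$ acts non-trivially on it. Since $H_D$ is normal, this means that $\sigma^{H_D}=0$. We put
$$N_\sigma=\bigwedge_{\sigma\text{ ramified along }D}N_D .$$

\begin{lemm}\label{constituent}
We have $\bigwedge_DN_D=0$. For every constituent $\sigma$, the subvariety $N_\sigma$ is admissible for $(U,u)$.
\end{lemm}
\begin{proof}
A general coset of $\bigwedge_DN_D$ misses the branch locus, so the components of its preimage are birational to abelian varieties. As $U$ is of general type, they are points.

Let $\tilde u:\widetilde U\to N$ be a smooth $H$-equivariant model of the Galois closure. Write $\tilde u_*\omega_{\widetilde U}=\bigoplus_\rho\rho\otimes\cF_\rho$, where $\rho$ runs over the irreducible representations of $H$. The sheaf $u_*\omega_U$ consists of the invariants under the stabilizer of a point of $\Omega$, so $\cF_\sigma$ is a non-zero direct summand of $u_*\omega_U$. By Lemma \ref{basic}(2), $\cF_\sigma$ has a non-zero summand $\alpha\otimes p^*\cG$, where $\alpha$ is torsion and $p:N\to N/L$ is the quotient by a kernel $L$. We show that $L\subset N_\sigma$.

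Let $\widetilde U_x$ be the preimage of a general coset of $L$. The restriction of $\cF_\sigma\otimes\alpha^{-1}$ to this coset has a trivial summand. By generic base change and Grauert--Riemenschneider vanishing, $\sigma$ occurs in $H^{\dim L}(\widetilde U_x,\omega_{\widetilde U_x}\otimes\tilde u^*\alpha^{-1})$. Hence its dual occurs in $H^0(\widetilde U_x,\tilde u^*\alpha)$.

Suppose that $L\not\subset N_D$. Let $\widetilde D\subset\widetilde U$ be a prime divisor dominating $D$, and let $\gamma$ generate its inertia group. Then $\widetilde D$ dominates $N/L$. It therefore dominates the Stein factorization of $\widetilde U\to N/L$, and meets every connected component of $\widetilde U_x$. For $s\in H^0(\widetilde U_x,\tilde u^*\alpha)$, the section $\gamma s-s$ thus has a zero on every component. It vanishes identically because $\alpha$ is torsion. Such elements $\gamma$ generate $H_D$, so $\sigma$ is not ramified along $D$.
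\end{proof}

Let $R\subset\C[\Omega]$ be a non-zero submodule. By a \emph{random constituent} of $R$ we mean a term of a fixed decomposition of $R$ into irreducible modules, chosen with probability proportional to its dimension. It is unramified along $D$ with probability $\dim R^{H_D}/\dim R$.

\begin{lemm}\label{half}
Let $D_0$ be a branch divisor and let $L\subset N$ be an abelian subvariety. There is a constituent $\sigma$, ramified along $D_0$, such that $\dim(L\wedge N_\sigma)\leq\frac12\dim L$.
\end{lemm}
\begin{proof}
Let $R$ be the sum of the constituents ramified along $D_0$. For a branch divisor $D$, the group $M=H_DH_{D_0}$ satisfies $d_M\leq d_Dd_{D_0}$. Hence
\begin{equation}\label{ratio}
\frac{\dim R^{H_D}}{\dim R}=\frac{1/d_D-1/d_M}{1-1/d_{D_0}}\leq\frac1{d_D}.
\end{equation}
By Lemma \ref{constituent}, there are branch divisors $D_1,\dots,D_s$ such that the chain $L_0=L$, $L_i=L_{i-1}\wedge N_{D_i}$ ends with $L_s=0$. If $\sigma$ is ramified along $D_i$, then $N_\sigma\wedge L_{i-1}\subset L_i$. Therefore
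$$\dim(L\wedge N_\sigma)\leq\sum_{\sigma\text{ unramified along }D_i}\dim(L_{i-1}/L_i).$$
For a random constituent of $R$, the right-hand side has expectation at most $\frac12\dim L$.
\end{proof}

The ratio \eqref{ratio} can reach $\frac12$ only when $d_D=2$, and then the cover has an involution. Indeed, if $d_D=2$, let $e_D$ be the permutation of $\Omega$ which exchanges the two points of each $H_D$-orbit. It commutes with every permutation normalizing $H_D$. In particular it commutes with $H$, and hence with all the other $e_{D'}$. So the $e_D$ generate an elementary abelian $2$-group $E$ which commutes with $H$.

For a normal subgroup $M\subset H$, let $E_M\subset E$ be the subgroup acting trivially on $\Omega/M$, and put $E_D=E_{H_D}$. Since $H$ is transitive, $E/E_M$ acts freely on $\Omega/M$. Notice that $E_D=1$ implies $d_D\geq3$.

\begin{lemm}\label{third}
Let $D_0$ be a branch divisor and let $\chi$ be a character of $E$. Assume that $E_{D_0}=1$ or that $\chi$ is non-trivial on $E_{D_0}$. Let $R_\chi$ be the sum of the constituents which lie in the eigenspace $\C[\Omega]_\chi$ and are ramified along $D_0$. Then $R_\chi\neq0$, and for every branch divisor $D$:
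\begin{enumerate}
\item if $\chi$ is non-trivial on $E_D$, then $R_\chi^{H_D}=0$;
\item if $E_D=1$, then $\dim R_\chi^{H_D}\leq\frac13\dim R_\chi$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $m=|\Omega|/|E|=\dim\C[\Omega]_\chi$. For a normal subgroup $M$, the space $\C[\Omega]_\chi^M=\C[\Omega/M]_\chi$ is zero if $\chi$ is non-trivial on $E_M$, and has dimension $m/d_M$ if $E_M=1$. This proves (1). It also proves the lemma when $\chi$ is non-trivial on $E_{D_0}$, since then $R_\chi=\C[\Omega]_\chi$.

Now let $E_{D_0}=1$, so that $\dim R_\chi=m(1-1/d_{D_0})>0$. Assume that $E_D=1$, and put $M=H_DH_{D_0}$. If $E_M=1$, then \eqref{ratio} holds for $R_\chi$ and gives (2).

Otherwise, take $1\neq e\in E_M$. The $H_D$-orbits contained in one $M$-orbit are permuted by $e$ without fixed points, so their number is even. This number divides $d_{D_0}$, because an $H_{D_0}$-orbit maps equivariantly onto this set of $H_D$-orbits. Thus $d_{D_0}$ is even, and so is $d_D$ by symmetry. Both are then at least $4$, and
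$$\dim R_\chi^{H_D}\leq m/4\leq\tfrac13\dim R_\chi.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{second}}
In this section and the next, $X$ is of general type and of dimension $n\geq2$, and $a:X\to A$ is a morphism with $\dim a(X)=n-1$. The components of the general fiber $F$ have genus $\geq2$, so $a_*\omega_X\neq0$ and kernels exist. By Lemma \ref{basic}(3), we may and do assume that all the $\alpha_j$ are trivial. The birational automorphisms of $X$ over $A$ form a finite group $\Gamma$, and we choose a model on which it acts biregularly. It acts faithfully on $H^0(F,\omega_F)$.

Let $K$ be a non-zero kernel, and let $Z$ be a component of a general fiber of $X\to A/K$. By Lemma \ref{basic}(1), the induced morphism $h:Z\to K$ is surjective of relative dimension one.

\begin{lemm}\label{mad}
\begin{enumerate}
\item The variety $Z$ is of maximal Albanese dimension.
\item Assume that all kernels are non-zero, and let $e\in\Gamma$ be an involution. Then $K$ can be chosen so that either $e(Z)\neq Z$, or $e$ acts non-trivially on $H^1(Z,\cO_Z)$.
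\end{enumerate}
\end{lemm}
\begin{proof}
Put $m=\dim K$, and let $Z\to W\xrightarrow{w}K$ be a smooth model of the Stein factorization of $h$. By Koll\'ar's theorems (\cite[Proposition 7.6]{K1} and \cite[Theorems 3.1 and 3.4]{K2}), we have $R^1h_*\omega_Z\simeq w_*\omega_W$, and the Leray spectral sequence for $\omega_Z$ degenerates. So there is a natural exact sequence
\begin{equation}\label{leray}
0\to H^m(K,h_*\omega_Z)\to H^1(Z,\cO_Z)^\vee\to H^1(W,\cO_W)^\vee\to0 .
\end{equation}

The restriction of $a_*\omega_X$ to a general coset of $K$ in $a(X)$ is the direct sum of the sheaves $h_*\omega_Z$, where $Z$ runs over the components of the fiber. Since $K$ is a kernel, $\cO_K$ is a direct summand of this restriction. Hence $H^m(K,h_*\omega_Z)\neq0$ for some component $Z$. The components of the general fibers form one irreducible family, so this holds for all of them. Thus $q(Z)>q(W)$, and the Albanese map of $Z$ does not contract the general fibers of $Z\to W$. This proves (1).

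For (2), the $(-1)$-eigensheaf of $e$ in $a_*\omega_X$ is non-zero. By Lemma \ref{basic}(2), it has a non-zero summand $p_j^*\cG_j$. Take $K=K_j$. If $e$ preserves the general $Z$, the same argument shows that $e$ has the eigenvalue $-1$ on the first term of \eqref{leray}.
\end{proof}

Let $a_Z:Z\to A_Z$ be the Albanese morphism, and let $\pi:A_Z\to K$ be the induced homomorphism. Let $N\subset A_Z$ be the neutral component of the stabilizer of $a_Z(Z)$. Since $\dim a_Z(Z)=\dim K+1$, the neutral component $B$ of $N\cap\ker\pi$ has dimension at most one.

If $N\neq0$, let $U$ be a component of a general fiber of $Z\to A_Z/N$. Section \ref{covers} applies to the induced morphism $u:U\to N$. By Lemma \ref{constituent}, and because $\dim B\leq1$, we can fix a branch divisor $D_0$ such that
\begin{equation}\label{finite}
\pi\text{ is finite on }N_{D_0}.
\end{equation}
In particular $\dim N_{D_0}\leq\dim K$, and $\pi$ commutes with $\wedge$ on abelian subvarieties of $N_{D_0}$.

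\begin{lemm}\label{lift}
If $N=0$, then $(X,a)$ has a kernel $K'$ with $K\wedge K'=0$. If $N\neq0$ and $\sigma$ is a constituent ramified along $D_0$, then $(X,a)$ has a kernel $K_\sigma$ with $K\wedge K_\sigma\subset\pi(N_\sigma)$.
\end{lemm}
\begin{proof}
Put $L=0$ in the first case and $L=N_\sigma$ in the second. All kernels of $(Z,a_Z)$ lie in $N$, by Lemma \ref{basic}(1). Hence $L$ is admissible for $(Z,a_Z)$; in the second case we use Lemmas \ref{constituent} and \ref{restriction}. Say $Q+L^\perp\subset V^0(\omega_Z)$.

Since $\pi$ is finite on $L$, there is $P\in\PK$ with $\pi^*P|_L=Q|_L$. Then $\pi^*$ maps $P+\pi(L)^\perp$ into $Q+L^\perp$. So $\pi(L)$ is admissible for $(Z,h)$, and Lemma \ref{restriction} applies.
\end{proof}

The bound of Theorem \ref{second} is the case of the Albanese morphism in the following statement. Its optimality is checked in Example \ref{genus3}.

\begin{theo}\label{codim}
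For every $k\geq1$, there are $k$ kernels of $(X,a)$, not necessarily distinct, whose intersection has dimension at most $\frac43(n-1)/2^k$.
\end{theo}
\begin{proof}
Let $K$ be a kernel of the smallest dimension $c$. We may assume that $c>0$. We claim that there are kernels $K'_1,K'_2,\dots$ with
$$\dim(K\wedge K'_1\wedge\dots\wedge K'_i)\leq c/2^i\quad\text{for all }i.$$
If $N=0$, this follows from Lemma \ref{lift}. Otherwise, apply Lemma \ref{half} repeatedly, starting with $L=N_{D_0}$. We obtain constituents $\sigma_i$, all ramified along $D_0$, with $\dim(N_{\sigma_1}\wedge\dots\wedge N_{\sigma_i})\leq c/2^i$. By \eqref{finite} and Lemma \ref{lift}, we can take $K'_i=K_{\sigma_i}$.

Now $K+K'_1$ stabilizes $a(X)$, and $\dim K'_1\geq c$. Therefore
$$n-1\geq\dim(K+K'_1)\geq2c-c/2,$$
that is, $c\leq\frac23(n-1)$. Take $i=k-1$ in the claim.
\end{proof}

\section{Proof of Theorem \ref{main}}
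We keep the notation of Section 4. We first attach a subgroup $E(K)\subset\Gamma$ to each non-zero kernel $K$. If $N=0$, put $E(K)=1$.

If $N\neq0$, we let $Z$ and $U$ vary. The varieties $Z$ are the general fibers of the Stein factorization of $X\to A/K$. Over an open subset of its base, take the image of the relative Albanese map, and divide it by the abelian scheme formed by the groups $N$. Let $X\dashrightarrow S$ be the Stein factorization of the map from $X$ to this quotient. Its general fibers are the varieties $U$. The maps $u$ fit together into a factorization
$$X\dashrightarrow Y\to S,$$
where the first map is generically finite and $Y\to S$ is a torsor under an abelian scheme. The morphism $a$ factors through $Y$.

Let $Y^\circ\subset Y$ be a dense open subset over which $X\dashrightarrow Y$ is a finite \'etale cover. Shrink $S$ so that the pair $(Y,Y\setminus Y^\circ)$ is topologically locally trivial over $S$, and so that the branch divisors and their stabilizers vary in families. The group $\Pi=\pi_1(Y^\circ)$ acts on $\Omega$ and normalizes $H$. Through $\pi_1(S)$, it also acts on $H_1(N,\Q)$ and on the set of branch divisors. For $\gamma\in\Pi$, we have
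$$H_{\gamma D}=\gamma H_D\gamma^{-1},\qquad H_1(N_{\gamma D},\Q)=\gamma H_1(N_D,\Q),\qquad\pi_*\circ\gamma=\pi_* .$$
Hence $\Pi$ acts on $E$ by conjugation, and $E_{\gamma D}=\gamma E_D\gamma^{-1}$. The invariant elements of $E$ are deck transformations of $X\dashrightarrow Y$, and we put
$$E(K)=E^\Pi\subset\Gamma .$$

The construction depends only on $(X,a,K)$, so $E(K)$ is normal in $\Gamma$. Each $e\in E(K)$ preserves $Z$ and satisfies $a_Z\circ e=a_Z$. Since $a_Z$ is generically finite, the general fibers of $X/E(K)\to A$ have components of positive genus.

\begin{prop}\label{small}
Let $t\geq2$, and let $K$ be a non-zero kernel with $\dim K<3^t$ and $|E(K)|\leq2^t$. Then there are kernels $K'_1,\dots,K'_t$ such that $K\wedge K'_1\wedge\dots\wedge K'_t=0$.
\end{prop}
\begin{proof}
By Lemma \ref{lift}, we may assume that $N\neq0$ and $N_{D_0}\neq0$. By \eqref{finite} and the same lemma, it suffices to find constituents $\sigma_1,\dots,\sigma_t$, all ramified along $D_0$, with $N_{\sigma_1}\wedge\dots\wedge N_{\sigma_t}=0$. Homology is taken with rational coefficients.

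\medskip
\noindent{\bf Step 1.} {\em There are branch divisors $D_1,\dots,D_s$, with $1\leq s<3^t$, such that $N_{D_0}\wedge\dots\wedge N_{D_s}=0$ and $\Pi$ acts trivially on $H_1(N_{D_0}\wedge N_{D_1})$.}

It is enough to find $D_1$ with the last property and with $N_{D_0}\not\subset N_{D_1}$. Indeed, Lemma \ref{constituent} then allows us to add divisors, each of which lowers the dimension of the intersection. This gives $s\leq\dim N_{D_0}\leq\dim K$.

Suppose first that $N_{\gamma D_0}=N_{D_0}$ for all $\gamma\in\Pi$. Then $\Pi$ acts trivially on $H_1(N_{D_0})$, because $\pi_*$ is injective there. Any $D_1$ with $N_{D_0}\not\subset N_{D_1}$ will do.

Otherwise, take $D_1=\gamma D_0$ with $N_{D_1}\neq N_{D_0}$. In this case $B$ is an elliptic curve. Using a $\Pi$-invariant polarization, write $H_1(N)=\Lambda\oplus H_1(B)$. The group $\Pi$ acts trivially on $\Lambda$, because $\pi_*$ is injective there. By \eqref{finite}, $H_1(N_{D_0})$ is the graph of a morphism of Hodge structures $\psi:\Lambda_0\to H_1(B)$, with $\Lambda_0\subset\Lambda$. Then $H_1(N_{D_1})$ is the graph of $\gamma\psi\neq\psi$, which is therefore also a morphism of Hodge structures.

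Since $H_1(B)$ is simple, the kernels of $\psi$ and $\gamma\psi-\psi$ both have codimension two in $\Lambda_0$. The first is contained in the second, so they are equal. Hence the two graphs meet in $\ker\psi\subset\Lambda$, as required.

\medskip
Put $E^{(i)}=E_{D_i}$ for $i=0,1$. For $2\leq i\leq s$, let $E^{(i)}$ be the subgroup generated by the $E_{\gamma D_i}$, for $\gamma\in\Pi$.

\medskip
\noindent{\bf Step 2.} {\em There is a homomorphism $\varphi:E\to\{\pm1\}^t$ which is non-trivial on every non-trivial $E^{(i)}$.}

Fix an injection $E^\Pi\to\{\pm1\}^t$, and choose $\varphi$ uniformly at random among its extensions to $E$. If a subgroup $E'$ meets $E^\Pi$ non-trivially, then $\varphi(E')\neq1$. Otherwise, $\varphi(E')=1$ with probability $|E'|^{-t}$.

For $i\geq2$, the group $E^{(i)}$ is $\Pi$-stable, so it lies in $E^\Pi$ if it has order two. The probability of failure is therefore at most
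$$2\cdot2^{-t}+(s-1)4^{-t}\leq2^{1-t}+(3^t-2)4^{-t}\leq\tfrac{15}{16}.$$

\medskip
\noindent{\bf Step 3.} {\em Choice of the constituents.}

Write $\varphi=(\chi_1,\dots,\chi_t)$. If $E_{D_0}\neq1$, compose $\varphi$ with an automorphism of $\{\pm1\}^t$ so that $\varphi(E_{D_0})$ contains $(-1,\dots,-1)$. Lemma \ref{third} now applies to each $\chi_l$. Choose independent random constituents $\sigma_l$ of the modules $R_{\chi_l}$.

Let $1\leq i\leq s$. If $E_{D_i}=1$, the probability that no $\sigma_l$ is ramified along $D_i$ is at most $3^{-t}$. As $s<3^t$, we can fix the $\sigma_l$ so that none of these events occurs. If $E_{D_i}\neq1$, then Step 2 and Lemma \ref{third}(1) show that some $\sigma_l$ is ramified along some $\gamma D_i$, with $\gamma=1$ when $i=1$.

Let $L=N_{\sigma_1}\wedge\dots\wedge N_{\sigma_t}$. Then $L\subset N_{D_0}\wedge N_{D_1}$, so $\Pi$ acts trivially on $H_1(L)$. For each $i\geq2$ we have $L\subset N_{\gamma D_i}$ for some $\gamma$, and hence $L\subset N_{D_i}$. Thus $L=0$.
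\end{proof}

The next proposition limits the size of the groups $E(K)$ in a minimal counterexample.

\begin{prop}\label{involutions}
Let $G\subset\Gamma$ be an elementary abelian $2$-group such that $X/\langle e\rangle$ is not of general type for any $1\neq e\in G$.
\begin{enumerate}
\item We have $|G|\leq n+5$.
\item Assume that $G$ is normal in $\Gamma$, that $|G|\geq8$, and that the general fibers of $X/G\to A$ have components of positive genus. Then $G$ is central in $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a smooth dense open subset $V\subset a(X)$ over which $a$ is smooth and the fixed loci of the non-trivial elements of $G$ are \'etale. We shrink $V$ when necessary, and put $X_V=a^{-1}(V)$. Let $C$ be a component, of genus $g$, of the general fiber $F$. Let $G_0\subset G$ be its stabilizer, and let $g_0$ be the genus of $C_0=C/G_0$. The stabilizer of a point of $C$ is cyclic, so distinct involutions of $G$ have disjoint fixed loci on $C$.

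Call an involution $e\in G$ \emph{special} if the components of $F/\langle e\rangle$ have genus $\leq1$. Let $b$ be the number of special involutions, and let $\Delta\subset C_0$ be the reduced image of their fixed points.

\medskip
\noindent{\bf Step 1.} {\em The number $\beta=b+h^0(C_0,T_{C_0}(-\Delta))$ is at most $5$. If $g_0\geq1$, it is at most $1$.}

Let $r$ be the number of branch points of $C\to C_0$. By the Hurwitz formula, $2g-2=|G_0|\delta$, where $\delta=2g_0-2+r/2$. Thus $\delta\geq\frac12$. A special involution lies in $G_0$ and has at least $2g-2$ fixed points on $C$. So it accounts for at least $2\delta$ of the branch points. Hence $\deg\Delta\geq b$, and
$$b\leq\frac r{2\delta}=1+\frac{2-2g_0}{\delta}.$$
If $g_0=0$, then $b\leq5$ and $\beta\leq b+\max\{0,3-b\}\leq5$. If $g_0\geq1$, then $b\leq1$ and $h^0(T_{C_0}(-\Delta))\leq1-b$.

\medskip
For a non-special involution $e$, Lemma \ref{iitaka} gives a non-zero abelian subvariety $K_e=K(X/\langle e\rangle)$. Choose a non-zero vector $\xi_e\in\Lie K_e$, depending only on $K_e$. Let $v_e$ be the unique rational vector field on $X/\langle e\rangle$ which lifts $\xi_e$ and is tangent to the Iitaka fibers. By uniqueness, it is $G$-invariant.

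On the product $K_e\times T$ of Lemma \ref{iitaka}, the field $v_e$ is a constant field along the first factor. A birational map between smooth families of curves is an isomorphism over an open subset of the base. So we may assume that $v_e$ is regular on $X_V/\langle e\rangle$.

The local flow of $v_e$ commutes with $G$. Hence $v_e$ descends to a regular vector field on $X_V/G$, tangent to every branch divisor of $X_V\to X_V/G$ whose inertia group differs from $\langle e\rangle$. It also lifts to a rational vector field on $X_V$, with poles only along the fixed locus of $e$. Let $\Sigma$ be the set of those $e$ for which this lift has no pole dominating $V$. We may assume that $v_e$ is regular on $X_V$ for $e\in\Sigma$.

\medskip
\noindent{\bf Step 2.} {\em The vectors $\xi_e$, for $e\in\Sigma$, are linearly independent.}

For $e\in\Sigma$, let $L_e\subset K_e$ be the smallest abelian subvariety whose Lie algebra contains $\xi_e$. The flow of $v_e$ shows that the moduli map of the fibers of $a$ is constant along $\xi_e$. This map is algebraic, so it is invariant under $L_e$, and hence under $L=\sum_{e\in\Sigma}L_e$.

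Identify a general coset of $L$ in $a(X)$ with $L$. Over a dense open subset of it, $a$ is a fiber bundle with monodromy in the finite group $\Aut(F)$, and the monodromy commutes with $G$. For a prime divisor $D\subset L$, let $\gamma_D$ be a local monodromy around $D$.

If $D$ is not $L_e$-invariant, then $\gamma_D$ can be computed, up to conjugation, in a general coset of $L_e$. Over such a coset, $X/\langle e\rangle$ becomes birationally a product after an isogeny. So $\gamma_D$ acts trivially on $F/\langle e\rangle$. If $D$ is also not $L_{e'}$-invariant for some $e'\neq e$ in $\Sigma$, then $\gamma_Dx\in\{x,ex\}\cap\{x,e'x\}$ for all $x\in F$, and hence $\gamma_D=1$.

On the other hand, for each $e\in\Sigma$ there is a divisor $D$ which is not $L_e$-invariant and has $\gamma_D\neq1$. Otherwise, the bundle over a general coset of $L_e$ would extend to the whole coset and become trivial after an isogeny. Then $X$ would be covered by images of abelian varieties, which is impossible. By the previous paragraph, the Lie algebra of the stabilizer of this $D$ contains $\xi_{e'}$ for all $e'\in\Sigma\setminus\{e\}$. It does not contain $\xi_e$, and Step 2 follows.

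\medskip
\noindent{\bf Step 3.} {\em The vectors $\xi_e$, for $e$ non-special, span a space of dimension at least $|G|-1-\beta$.}

Given a relation $\sum c_e\xi_e=0$, the vector field $w=\sum c_ev_e$ on $X_V/G$ is regular and vertical. It is tangent to the branch divisors with special inertia, and these are \'etale over $V$. So $w$ restricts to a section of $T_{C_0}(-\Delta)$. It suffices to show that the linear map $(c_e)\mapsto w|_{C_0}$ is injective.

If $w|_{C_0}=0$, then $\sum c_ev_e=0$ as a meromorphic section of $T_X|_C$. For $e\notin\Sigma$, the polar divisor of $v_e$ dominates the Stein factorization of $a$. Thus $v_e|_C$ has a pole at some fixed point of $e$, where all the other $v_{e'}$ are regular. So $c_e=0$ for $e\notin\Sigma$. By Step 2, all the $c_e$ vanish.

\medskip
We can now conclude. Every $K_e$ stabilizes $a(X)$, so the $\xi_e$ span a space of dimension at most $n-1$. Steps 1 and 3 give $|G|-6\leq n-1$, which is (1).

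In the situation of (2), the same steps show that there are at least $|G|-2$ distinct vectors $\xi_e$. Involutions conjugate in $\Gamma$ have the same $K_e$, hence the same $\xi_e$. So the $|G|-1$ involutions of $G$ fall into at least $|G|-2$ conjugacy classes, and at most two of them are not central in $\Gamma$. But the complement of a proper subgroup of $G$ has at least $|G|/2\geq4$ elements. Hence $G$ is central.
\end{proof}

We now prove the bound of Theorem \ref{main} for an arbitrary morphism.

\begin{theo}\label{general}
Let $a:X\to A$ be a morphism from a smooth projective variety of general type and of dimension $n\geq2$ to an abelian variety, with $\dim a(X)=n-1$. Then $\PA$ is generated by the translates through $0$ of at most $\nu(n)$ components of $V^0(\omega_X,a)$.
\end{theo}
\begin{proof}
For $n=2$ and $n=3$, apply Theorem \ref{codim} with $k=n-1$. Let $n\geq4$. Then $\nu=\nu(n)\geq3$, and
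\begin{equation}\label{range}
n\leq2^{\nu+1}-6 .
\end{equation}

Suppose that the theorem fails in dimension $n$. Choose a counterexample for which $h^0(F,\omega_F)$ is minimal, where $F$ is the whole general fiber of $a$. Passing to a component of a base change by an isogeny does not increase this number. So we may still assume that the $\alpha_j$ are trivial. No $\nu$ kernels have finite intersection, and in particular all kernels are non-zero.

For an involution $e\in\Gamma$, the quotient $X/\langle e\rangle$ has a smaller value of $h^0(F,\omega_F)$, and its locus $V^0$ is contained in $V^0(\omega_X,a)$. By minimality, it is not of general type. Thus Proposition \ref{involutions} applies to every elementary abelian $2$-subgroup of $\Gamma$.

We claim that $|E(K)|\geq2^\nu$ for every kernel $K$. If $\dim K\leq n-2$, then \eqref{range} gives
$$\dim K\leq2^{\nu+1}-8<3^{\nu-1},$$
and the claim follows from Proposition \ref{small} with $t=\nu-1$. If $\dim K=n-1$, then $a(X)$ is a translate of $K$, and $K$ contains every kernel. The claim then follows from Proposition \ref{small} with $t=\nu$.

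By Proposition \ref{involutions}(2), all the groups $E(K)$ are central in $\Gamma$. Fix a kernel $K$ and an involution $e\in E(K)$. By Lemma \ref{mad}(2), there is a kernel $K'$ with $e\notin E(K')$. Then $E(K')$ and $e$ generate an elementary abelian $2$-group of order at least $2^{\nu+1}$. Proposition \ref{involutions}(1) gives $2^{\nu+1}\leq n+5$, which contradicts \eqref{range}.
\end{proof}

It remains to prove the optimality statements of Theorems \ref{main} and \ref{second}. There is nothing to prove for $n=2$. For $n=3$ we use the threefold of \cite[Example 3.4]{JS}, for which $V^0(\omega_X)$ is the union of two elliptic curves in an abelian surface. For $n\geq4$ we use the following extension of that construction, which goes back to Ein and Lazarsfeld \cite[Example 1.13]{EL}.

Let an elementary abelian $2$-group $G$ act faithfully on a smooth projective curve $F$, possibly disconnected. Assume that the components of $F$ have genus $\geq2$ and that $F/G\simeq\mathbb P^1$. Let $e_1,\dots,e_{n-1}$ be non-trivial elements generating $G$, with repetitions allowed. For each $i$, take a ramified double cover $\rho_i:C_i\to A_i$ of an elliptic curve, and write $\rho_{i*}\omega_{C_i}=\cO_{A_i}\oplus\delta_i$, with $\delta_i$ ample.

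Let the $i$-th generator of $(\Z/2\Z)^{n-1}$ act on $C_i$ by the covering involution and on $F$ by $e_i$. Let $X$ be a desingularization of
$$(C_1\times\dots\times C_{n-1}\times F)/(\Z/2\Z)^{n-1},$$
and let $a:X\to A=A_1\times\dots\times A_{n-1}$ be the natural map. Then $X$ is irreducible, and the general fiber of $a$ is $F$. Taking invariants, we find
$$a_*\omega_X=\bigoplus_{\chi}H^0(F,\omega_F)_\chi\otimes\bigotimes_{\chi(e_i)=-1}\mathrm{pr}_i^*\delta_i .$$
Hence $V^0(\omega_X,a)$ is the union of the subtori $T_\chi=\prod_{\chi(e_i)=-1}\PA_i$, where $\chi$ runs over the characters of $G$ occurring in $H^0(F,\omega_F)$. Moreover,
\begin{equation}\label{count}
\operatorname{codim}(T_{\chi_1}+\dots+T_{\chi_k})=\#\{i\mid\chi_1(e_i)=\dots=\chi_k(e_i)=1\}.
\end{equation}

The group $G$ acts faithfully on $H^0(F,\omega_F)$, so the $T_\chi$ generate $\PA$. By Lemma \ref{iitaka}, $X$ is of general type. The K\"unneth formula gives $q(X)=n-1$, provided that no character occurring in $H^0(F,\cO_F)$ takes the value $-1$ on exactly one term of the sequence $(e_i)$. This holds in both examples below. So $a$ is the Albanese morphism followed by an isogeny, and $X$ has Albanese fiber dimension one.

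\begin{exam}\label{genus3}
Let $F$ be the curve $y^2=x^8+1$ of genus $3$. Let $G\simeq(\Z/2\Z)^3$ be generated by the involutions sending $(x,y)$ to $(-x,y)$, to $(1/x,y/x^4)$ and to $(x,-y)$. Since $G$ acts faithfully on $H^0(F,\omega_F)$, the three characters occurring there form a basis of the character group. Let the $e_i$ run through the dual basis of $G$, each basis element being used $\lfloor(n-1)/3\rfloor$ or $\lceil(n-1)/3\rceil$ times.

By \eqref{count}, the smallest codimension of a component is $\lfloor2(n-1)/3\rfloor$. The smallest codimension of a sum of two components is $\lfloor(n-1)/3\rfloor$. This completes the proof of Theorem \ref{second}. Three components are needed to generate, so Theorem \ref{main} is optimal for $4\leq n\leq10$.
\end{exam}

\begin{exam}\label{humbert}
Let $n\geq11$ and $s=\nu(n)$, so that $s\geq4$ and $n-1\geq2^s-6$. For distinct complex numbers $\lambda_0,\dots,\lambda_4$, consider the Humbert curve
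$$C=\Big\{\sum x_j^2=\sum\lambda_jx_j^2=\sum\lambda_j^2x_j^2=0\Big\}\subset\mathbb P^4 ,$$
which is a canonical curve of genus $5$. The sign changes $\tau_0,\dots,\tau_4$ of the coordinates generate a group $G_0\simeq(\Z/2\Z)^4$, with $C/G_0\simeq\mathbb P^1$. Each $\tau_j$ has $8$ fixed points, so its quotient is elliptic. It follows that the characters occurring in $H^0(C,\omega_C)$ are $\psi_0,\dots,\psi_4$, where $\psi_j(\tau_l)=1$ if and only if $j=l$.

Let $G=G_0\times(\Z/2\Z)^{s-4}$ act on $F=C\times(\Z/2\Z)^{s-4}$. The characters occurring in $H^0(F,\omega_F)$ are those which restrict to some $\psi_j$. Let the $e_i$ run through all the $2^s-6$ elements of $G\setminus\{1,\tau_0,\dots,\tau_4\}$, with repetitions if $n-1>2^s-6$.

Any $s-1$ of these characters have a non-trivial common kernel $G'$. If $G'$ contains no $\tau_j$, it contains some $e_i$. If $G'$ contains $\tau_j$, then all the chosen characters restrict to $\psi_j$. In that case $G'$ contains $\tau_l\tau_m$ for distinct $l,m\neq j$, and this is again one of the $e_i$. By \eqref{count}, no $s-1$ components generate. This completes the proof of Theorem \ref{main}.
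\end{exam}

\section{Non-general type case}
When $X$ is not of general type, the Kodaira dimension takes the place of the dimension. The following is an effective form of \cite[Theorem 4.2]{JS} for fibers of genus at least two. We put $\nu(1)=1$.

\begin{theo}\label{nongeneral}
Let $a:X\to A$ be a morphism from a smooth projective variety to an abelian variety. Assume that the components of its general fiber are curves of genus $\geq2$, and let $K=K(X)$ be as in Lemma \ref{iitaka}. Then $\widehat{A/K}$ is generated by the translates through $0$ of at most $\nu(\kappa(X))$ components of $V^0(\omega_X,a)$.
\end{theo}
\begin{proof}
By Lemmas \ref{basic}(3) and \ref{iitaka}, we may assume that $a$ is the product of the identity of $K$ with a morphism $a'':T\to A''$, where $T$ is of general type and of dimension $\kappa(X)$. Then $V^0(\omega_X,a)=\{0\}\times V^0(\omega_T,a'')$. If $\kappa(X)\geq2$, apply Theorem \ref{general}. If $\kappa(X)=1$, then $a''$ is constant, and $V^0(\omega_T,a'')$ is all of $\widehat{A''}$.
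\end{proof}

\begin{rema}
The hypothesis on the genus is needed even for generation without a bound, so \cite[Theorem 4.2]{JS} should be read with this hypothesis. To see this, let $C\to A$ be the fiber product of an \'etale and a ramified double cover of an elliptic curve. Write its Galois group as $G=\langle\tau,\iota\rangle$, where $C/\langle\tau\rangle\to A$ is the \'etale cover. Let $\tau$ act on another elliptic curve $B$ by a translation of order two, and let $\iota$ act by $-1$. The smooth surface $X=(C\times B)/G$ has $q(X)=\kappa(X)=1$, and $a:X\to A$ is both its Albanese morphism and its Iitaka fibration. However, $a_*\omega_X$ is a line bundle of order two, so $V^0(\omega_X)$ is a single point.
\end{rema}

\begin{rema}
We do not claim that Theorem \ref{second} is optimal for $k\geq3$. In Example \ref{humbert} with $n=2^s-5$, any $k$ components generate a subtorus of codimension at least $(n+5)/2^k-2$. So the rate $2^{-k}$ is correct, but we do not know whether the factor $\frac43$ can be removed when $k\geq3$.
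\end{rema}

\end{document}
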